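\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{\bf A short proof of the decay estimates\\ for a class of wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}\quad We give a short proof of the theorem of Guo, Peng
and Wang on the $L^1\to L^\infty$ decay of $e^{it\phi(\sqrt{-\Delta})}$,
including its low frequency endpoints. The proof consists of one
integration by parts identity and van der Corput's lemma along rays. It
is the same in every dimension, and it uses neither Bessel functions
nor the method of stationary phase.

{\bf Keywords:}\quad Dispersive estimates, radial phases, van der
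Corput's lemma

{\bf 2020 MS Classification:}\quad 42B20, \ 35B40

\section{Introduction}

This paper is concerned with the time decay of solutions to
\begin{equation}\label{eq}
i\partial_tu+\phi(\sqrt{-\Delta})u=0,\qquad u(0)=u_0,
\end{equation}
on $\R^n$, $n\ge1$. Here $\phi:(0,\infty)\to\R$ is smooth and
$\phi(\sqrt{-\Delta})$ is the Fourier multiplier with symbol
$\phi(|\xi|)$.

The choices $\phi(r)=r^2$, $r$, $\sqrt{1+r^2}$ and $\sqrt{1+r^4}$ lead
to the Schr\"odinger, wave, Klein--Gordon and beam equations. For all of
them, Strichartz estimates follow by duality from $L^1\to L^\infty$
decay (cf.\ \cite{KT}). In 2008, Guo, Peng and Wang \cite{GPW} proved
such decay for a general class of non-homogeneous $\phi$. They treat
$n=1$ separately. For $n\ge2$ they express the kernel through a Bessel
function, use its behaviour at zero and its oscillatory representation
at infinity, and estimate the resulting integrals in several ranges of
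$|x|$. The simplified treatment of Cho, Ozawa and Xia \cite{COX} also
relies on Bessel functions, as do the later works \cite{Guo,Mel}.
Earlier, Gustafson, Nakanishi and Tsai \cite[Theorem 2.2]{GNT} had
obtained the dyadic $|t|^{-n/2}$ bound for $\phi',\phi''>0$ without
special functions. They use an angular partition of unity and then a
decomposition into boxes whose size depends on $t$.

We need neither Bessel functions nor a partition of the dyadic annulus.
We integrate by parts along the dilation field in the variables
orthogonal to $x$. This field annihilates $x\cdot\xi$, so the
computation does not involve the size of $x$, and it concentrates the
amplitude near the line through $x$. We then integrate along rays from
the origin, where the second derivative of the phase is exactly
$t\phi''$. All the dyadic estimates follow, with no cases in $x$.

The device of rotating $x$ onto an axis and integrating by parts
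transversally, with an operator that stays regular at the critical
points, comes from the work of Chemin, Desjardins, Gallagher and Grenier
on rotating fluids \cite[Chapter 5]{CDGG}; see also
\cite[Chapter 8]{BCD} and \cite[Section 4]{NS}. Transverse integration
by parts appears in \cite{GNT} as well. What we add is a choice of
vector field for which the iteration is explicit, and the observation
that the new amplitude is still regular along rays, so that the radial
oscillation can be used afterwards. The way we sum the low frequencies
at the endpoint follows an idea of \cite{GPW}.

The hypotheses are those of \cite{GPW}. In them $m_1,m_2>0$,
$\alpha_1,\alpha_2\in\R$, and $j$ runs over the integers $j\ge2$.

\medskip
(H1) \ $|\phi'(r)|\sim r^{m_1-1}$ and
$|\phi^{(j)}(r)|\lesssim r^{m_1-j}$ for $r\ge1$.

(H2) \ $|\phi'(r)|\sim r^{m_2-1}$ and
$|\phi^{(j)}(r)|\lesssim r^{m_2-j}$ for $0<r<1$.

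(H3) \ $|\phi''(r)|\sim r^{\alpha_1-2}$ for $r\ge1$.

(H4) \ $|\phi''(r)|\sim r^{\alpha_2-2}$ for $0<r<1$.
\medskip

Fix a smooth radial $\Phi:\R^n\to[0,1]$ which equals $1$ for
$|\xi|\le1$ and $0$ for $|\xi|\ge2$, and put
$\psi(\xi)=\Phi(\xi)-\Phi(2\xi)$. We write $\triangle_k$ and $P_{\le0}$
for the multipliers with symbols $\psi(2^{-k}\xi)$ and $\Phi(\xi)$. The
result to be proved is Theorem 1 of \cite{GPW}.

\begin{theorem}\label{t1}
Let $n\ge1$ and let $\phi:(0,\infty)\to\R$ be smooth.\\
(a) Let $k\ge0$. Under (H1),
\begin{equation}\label{a1}
\norm{e^{it\phi(\sqrt{-\Delta})}\triangle_ku_0}_\infty\lesssim
|t|^{-\theta}2^{k(n-m_1\theta)}\norm{u_0}_1,
\quad 0\le\theta\le\tfrac{n-1}2.
\end{equation}
Under (H1) and (H3), for $0\le\theta\le1$,
\begin{equation}\label{a2}
\norm{e^{it\phi(\sqrt{-\Delta})}\triangle_ku_0}_\infty\lesssim
|t|^{-\frac{n-1+\theta}2}
2^{k(n-\frac{m_1(n-1+\theta)}2-\frac{\theta(\alpha_1-m_1)}2)}
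\norm{u_0}_1.
\end{equation}
(b) Let $k<0$. Under (H2),
\begin{equation}\label{b1}
\norm{e^{it\phi(\sqrt{-\Delta})}\triangle_ku_0}_\infty\lesssim
|t|^{-\theta}2^{k(n-m_2\theta)}\norm{u_0}_1,
\quad 0\le\theta\le\tfrac{n-1}2.
\end{equation}
Under (H2) and (H4), for $0\le\theta\le1$,
\begin{equation}\label{b2}
\norm{e^{it\phi(\sqrt{-\Delta})}\triangle_ku_0}_\infty\lesssim
|t|^{-\frac{n-1+\theta}2}
2^{k(n-\frac{m_2(n-1+\theta)}2-\frac{\theta(\alpha_2-m_2)}2)}
\norm{u_0}_1.
\end{equation}
(c) Under (H2),
\begin{equation}\label{c1}
\norm{e^{it\phi(\sqrt{-\Delta})}P_{\le0}u_0}_\infty\lesssim
(1+|t|)^{-\theta}\norm{u_0}_1,
\quad\theta=\min\big(\tfrac n{m_2},\tfrac{n-1}2\big).
\end{equation}
Under (H2) and (H4) with $\alpha_2=m_2$,
\begin{equation}\label{c2}
\norm{e^{it\phi(\sqrt{-\Delta})}P_{\le0}u_0}_\infty\lesssim
(1+|t|)^{-\theta}\norm{u_0}_1,
\quad\theta=\min\big(\tfrac n{m_2},\tfrac n2\big).
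\end{equation}
\end{theorem}

\begin{remark}\label{r1}
The symbols of $\triangle_0$ and $P_{\le0}$ live on both sides of
$|\xi|=1$. For these two operators, the hypothesis being invoked is
understood to hold also on $[1/2,2]$, as it implicitly is in
\cite{GPW}. By compactness this only means that $\phi'$ (for (H3) and
(H4), $\phi''$) has no zero there. It is automatic when (H1) and (H2)
(respectively (H3) and (H4)) both hold. Some such reading is necessary.
Otherwise $\phi$ could be constant on a short interval near $1$, and
data with spectrum in the corresponding shell would not decay at all.
\end{remark}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $t$, $x$,
$k$ and $u_0$, and $A\sim B$ if $A\lesssim B\lesssim A$. The norm of
$L^p(\R^n)$ is $\norm{\cdot}_p$. Vectors are split as
$\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$, and polar coordinates are
$\xi=r\omega$ with $\omega\in S^{n-1}$. When $n=1$ we read $\xi'=0$, and
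$S^0=\{\pm1\}$ carries the counting measure.

Section 2 contains the whole proof, which depends on no outside result.
Section 3 illustrates it on two equations.

\section{Decay Estimate}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
We may assume $t\ne0$. The operator
$e^{it\phi(\sqrt{-\Delta})}\triangle_k$ is convolution with
$(2\pi)^{-n}I_k$, where
\[
I_k(x)=\int_{\R^n}e^{i(x\cdot\xi+t\phi(|\xi|))}\psi(2^{-k}\xi)\,d\xi,
\]
so we need pointwise bounds for $I_k$. Let $(m,\alpha)=(m_1,\alpha_1)$
in (a), and $(m,\alpha)=(m_2,\alpha_2)$ in (b) and (c). Put
\[
h(r)=t\phi(2^kr),\qquad s=2^k|x|,\qquad \lambda=\lambda_k=|t|2^{km}.
\]
After a rotation and a dilation,
\[
I_k(x)=2^{kn}\int_{\R^n}e^{i\Psi}\psi\,d\xi,\qquad
\Psi(\xi)=s\xi_1+h(|\xi|),
\]
and (H1) or (H2) gives
\begin{equation}\label{h}
|h'(r)|\sim\lambda,\qquad |h^{(j)}(r)|\lesssim\lambda\quad(j\ge2),
\qquad \tfrac12\le r\le2.
\end{equation}

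\textbf{Step 1.} We show that $\psi$ can be replaced by a smooth
amplitude $b$, supported in $1/2\le|\xi|\le2$, such that
\begin{equation}\label{amp}
I_k(x)=2^{kn}\int_{\R^n}e^{i\Psi}b\,d\xi,\qquad
|b|+|\partial_rb|\lesssim(1+\lambda|\xi'|^2)^{-n}.
\end{equation}
Define
\[
E=\xi'\cdot\nabla_{\xi'},\qquad p=\frac{\lambda r}{h'(r)},\qquad
z=\frac1{1+i\lambda|\xi'|^2}.
\]
Since $E\Psi=h'(r)|\xi'|^2/r$, we have $pE\Psi=\lambda|\xi'|^2$. Also
$E|\xi'|^2=r\partial_r|\xi'|^2=2|\xi'|^2$ and
$i\lambda|\xi'|^2z=1-z$. Hence
\begin{equation}\label{id}
e^{i\Psi}=z(1+pE)e^{i\Psi},\qquad
Ez^j=r\partial_rz^j=2j(z^{j+1}-z^j).
\end{equation}

Call a smooth function $a$ \emph{admissible} if it is supported in
$1/2\le|\xi|\le2$, and it and each of its derivatives are bounded
uniformly in $t$ and $k$. By \eqref{h}, $pa$ is then admissible too. For
$j\ge1$, \eqref{id} and an integration by parts give
\begin{equation}\label{ibp}
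\int e^{i\Psi}az^{j-1}d\xi
=\int e^{i\Psi}\big(az^j-\dv_{\xi'}(paz^j\xi')\big)d\xi
=\int e^{i\Psi}\big(a_1z^j+a_2z^{j+1}\big)d\xi,
\end{equation}
where $a_1=a+2jpa-\dv_{\xi'}(pa\xi')$ and $a_2=-2jpa$ are admissible.
Start from $\psi z^0$ and apply \eqref{ibp} to every term, $n$ times in
succession. The result is an amplitude $b=\sum_{j=n}^{2n}b_jz^j$ with
admissible $b_j$. Since $|z|\le1$ and $|z|\sim(1+\lambda|\xi'|^2)^{-1}$,
the second identity in \eqref{id} now yields \eqref{amp}.

\textbf{Step 2.} We prove (a) and (b). In polar coordinates,
\eqref{amp} becomes
\begin{equation}\label{polar}
I_k(x)=2^{kn}\int_{S^{n-1}}\int_{1/2}^2
e^{if_\omega(r)}B_\omega(r)\,dr\,d\omega,\qquad
f_\omega(r)=h(r)+s\omega_1r,
\end{equation}
where $B_\omega(r)=b(r\omega)r^{n-1}$ satisfies
\[
|B_\omega|+|B_\omega'|\lesssim W(\omega):=(1+\lambda|\omega'|^2)^{-n}.
\]
We have
\begin{equation}\label{mass}
\int_{S^{n-1}}W\,d\omega\lesssim(1+\lambda)^{-\frac{n-1}2}.
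\end{equation}
This is trivial if $n=1$ or $\lambda\le1$. Otherwise, writing
$|\omega'|=\sin\tau\sim\tau$ with $0\le\tau\le\pi/2$, we bound the
integral by a constant times
$\int_0^\infty(1+\lambda\tau^2)^{-n}\tau^{n-2}d\tau=C\lambda^{-(n-1)/2}$.

For the inner integral we use a classical fact (cf.\
\cite[Chapter VIII]{Stein}), whose proof we recall.

\begin{lemma}[van der Corput]\label{l1}
Let $f$ and $B$ be smooth on $[1/2,2]$, with $f$ real and
$|B|+|B'|\le M$. Let $\lambda,\mu>0$.\\
{\rm(i)} If $|f'|\gtrsim\lambda$ and $|f''|\lesssim\lambda$, then
$|\int_{1/2}^2e^{if}B\,dr|\lesssim M\lambda^{-1}$.\\
{\rm(ii)} If $|f''|\gtrsim\mu$, then
$|\int_{1/2}^2e^{if}B\,dr|\lesssim M\mu^{-1/2}$.
\end{lemma}

\noindent Indeed, on an interval $J$ where $|f'|\ge\delta>0$, an
integration by parts gives
\[
\Big|\int_Je^{if}B\,dr\Big|\le
M\Big(\frac4\delta+\int_J\Big|\Big(\frac1{f'}\Big)'\Big|\,dr\Big).
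\]
This proves (i). In (ii), $f'$ is monotone, and the set where
$|f'|<\delta:=\mu^{1/2}$ is an interval of length
$\lesssim\mu^{-1/2}$. Its complement consists of at most two intervals.
On each of them $1/f'$ is monotone, so the last integral is at most
$1/\delta$. This proves (ii).

\medskip
Taking absolute values in \eqref{polar} and using \eqref{mass}, we
obtain
\begin{equation}\label{k1}
|I_k(x)|\lesssim2^{kn}(1+\lambda)^{-\frac{n-1}2}
\le2^{kn}\lambda^{-\theta},\qquad0\le\theta\le\tfrac{n-1}2.
\end{equation}
Under (H3) or (H4) we have $|f_\omega''|=|h''|\sim\mu:=|t|2^{k\alpha}$
for every $\omega$. Then Lemma \ref{l1}(ii) if $\mu\ge1$, and \eqref{k1}
if $\mu<1$, give
\begin{equation}\label{k2}
|I_k(x)|\lesssim2^{kn}(1+\lambda)^{-\frac{n-1}2}(1+\mu)^{-\frac12}
\le2^{kn}\lambda^{-\frac{n-1}2}\mu^{-\frac\theta2},
\qquad0\le\theta\le1.
\end{equation}
On inserting the values of $\lambda$ and $\mu$, \eqref{k1} gives
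\eqref{a1} and \eqref{b1}, while \eqref{k2} gives \eqref{a2} and
\eqref{b2}.

\textbf{Step 3.} We prove (c). Let $\gamma=\frac{n-1}2$ for \eqref{c1},
and let $\gamma=\frac n2$ for \eqref{c2}, where $\mu=\lambda$. In both
cases $\theta=\min(n/m,\gamma)$, and \eqref{k1} or \eqref{k2} says that
\begin{equation}\label{k3}
|I_k(x)|\lesssim2^{kn}(1+\lambda_k)^{-\gamma},\qquad k\le0
\end{equation}
(see Remark \ref{r1} for $k=0$). Since
$\Phi(\xi)=\sum_{k\le0}\psi(2^{-k}\xi)$ for $\xi\ne0$, the kernel in (c)
is $(2\pi)^{-n}\sum_{k\le0}I_k$. It is bounded by \eqref{k3}, so it
remains to show that $\sum_{k\le0}|I_k(x)|\lesssim|t|^{-\theta}$.

\textbf{Case 1.} $\gamma<n/m$. Then $\theta=\gamma$, and by \eqref{k3},
\[
\sum_{k\le0}|I_k(x)|\lesssim
|t|^{-\gamma}\sum_{k\le0}2^{k(n-m\gamma)}\lesssim|t|^{-\theta}.
\]

\textbf{Case 2.} $\gamma\ge n/m$. Then $\theta=n/m\le n/2$, so $m\ge2$.
Let $S$ be the set of $k\le0$ for which
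\[
\tfrac12\min_{[1/2,2]}|h'|<s<4\max_{[1/2,2]}|h'|.
\]
For $k\in S$, \eqref{h} gives $|x|\sim|t|2^{k(m-1)}$. Hence
$\#S\lesssim1$.

Let $k\notin S$. If $|\omega_1|\ge1/2$, then
$|f_\omega'|=|h'+s\omega_1|\ge|h'|/2\gtrsim\lambda_k$ and
$|f_\omega''|\lesssim\lambda_k$. By Lemma \ref{l1}(i) and the trivial
bound, the inner integral in \eqref{polar} is then
$O((1+\lambda_k)^{-1}W(\omega))$. If $|\omega_1|<1/2$, we already have
$W(\omega)\lesssim(1+\lambda_k)^{-n}$. As $n\ge\frac{n+1}2$, it follows
from \eqref{mass} that
\begin{equation}\label{k4}
|I_k(x)|\lesssim2^{kn}(1+\lambda_k)^{-\frac{n+1}2},\qquad k\notin S.
\end{equation}
Finally, $2^{kn}=|t|^{-\theta}\lambda_k^\theta$, so \eqref{k3} and
\eqref{k4} give
\[
|t|^{\theta}\sum_{k\le0}|I_k(x)|\lesssim
\sum_{k\in S}\frac{\lambda_k^\theta}{(1+\lambda_k)^{\gamma}}
+\sum_{k\le0}\frac{\lambda_k^\theta}{(1+\lambda_k)^{(n+1)/2}}.
\]
The first sum is at most $\#S$, because $\theta\le\gamma$. The second is
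bounded uniformly in $t$, because the $\lambda_k$ form a geometric
progression of ratio $2^m$ and $0<\theta<\frac{n+1}2$. This proves (c).
\end{proof}

\begin{remark}
The use of rays in Step 2 matters. On a line parallel to the
$\xi_1$-axis, the second derivative of the phase is
$h''\xi_1^2/r^2+h'|\xi'|^2/r^3$, and the two terms may cancel. On a ray
it is $h''$. This is why the signs of $\phi'$ and $\phi''$ and the size
of $\mu/\lambda$ play no role.
\end{remark}

\section{Application}

We recall two examples from \cite{GPW}, to indicate which parts of the
proof they use. In both, (H1)--(H4) all hold.

1 (Klein--Gordon equation). For $\phi(r)=(1+r^2)^{1/2}$ one has $m_1=1$,
$\alpha_1=-1$ and $m_2=\alpha_2=2$. Thus, for $k\ge0$ and
$0\le\theta\le1$,
\begin{align*}
\norm{e^{it\sqrt{I-\Delta}}\triangle_ku_0}_\infty
&\lesssim|t|^{-\frac{n-1+\theta}2}2^{k\frac{n+1+\theta}2}\norm{u_0}_1,\\
\norm{e^{it\sqrt{I-\Delta}}P_{\le0}u_0}_\infty
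&\lesssim(1+|t|)^{-\frac n2}\norm{u_0}_1.
\end{align*}
At high frequency $\mu=4^{-k}\lambda$, so the radial oscillation is much
weaker than the transverse one, and \eqref{k2} measures the two
separately. The low frequency bound is the endpoint $\gamma=n/m$. There
\eqref{k3} alone would lose a logarithm, which \eqref{k4} removes.

2 (Beam equation). For $\phi(r)=(1+r^4)^{1/2}$ one has $m_1=\alpha_1=2$
and $m_2=\alpha_2=4$. Hence \eqref{k2} with $\mu=\lambda$, and Case 2 of
Step 3, give for $k\ge0$
\begin{align*}
\norm{e^{it\sqrt{I+\Delta^2}}\triangle_ku_0}_\infty
&\lesssim|t|^{-\frac n2}\norm{u_0}_1,\\
\norm{e^{it\sqrt{I+\Delta^2}}P_{\le0}u_0}_\infty
&\lesssim(1+|t|)^{-\frac n4}\norm{u_0}_1.
\end{align*}

For the resulting Besov and Strichartz estimates, and their use in
nonlinear problems, see \cite[Sections 3--5]{GPW}.

\end{document}
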